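\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{assumption}{Assumption}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Esp}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\title{Unique ergodicity for holomorphic correspondences of Riemann surfaces with equal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic correspondence of a compact Riemann surface whose two degrees are equal. If $f$ has no invariant measure, we show that the images of every point equidistribute towards one and the same measure, apart from those which fall into a finite exceptional set, and that periodic points equidistribute. No hypothesis is made on the critical orbits. For arbitrary $f$, we show that at most one ergodic stationary measure is both diffuse and non-invariant. The method is that of contraction and similarity, in the form used by Lequen for singular foliations.
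\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}
An algebraic relation $F(x,y)=0$ defines a multivalued map $x\mapsto y$ of the Riemann sphere, which can be iterated. A basic question is how the images of a point are distributed after many iterations. When the two degrees of $F$ differ, and one iterates in the direction with more branches, the theorem of Brolin and Lyubich \cite{Lyubich} on preimages under a rational map has been extended by Dinh \cite{Dinh} and Dinh-Sibony \cite{DS}.

The case of equal degrees is harder, since there is no gap between the degrees to exploit. It contains random products of M\"obius maps \cite{Furstenberg}, Hecke correspondences \cite{ClozelOtal}, the matings of Bullett-Penrose \cite{BP}, and all symmetric relations. A general theorem was obtained by Dinh-Kaufmann-Wu \cite{DKW}, under two hypotheses which exclude many of these examples. We settle the question for all correspondences without an invariant measure.

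We are guided by an analogy with singular holomorphic foliations. Orbits play the role of leaves, the random choice of a branch that of Brownian motion, and ramification points that of singularities. Stationary and invariant measures correspond to harmonic currents and foliation cycles. Theorem \ref{thm:main} below is then the counterpart of the unique ergodicity theorems of Forn\ae ss-Sibony \cite{FS} and Lequen \cite{Lequen}.

\subsection{Statement and related results}
Let $X$ be a compact connected Riemann surface. A \emph{correspondence} $f$ of bidegree $(d,d)$ is given by a compact Riemann surface $\Gamma$, possibly disconnected, and two holomorphic maps $s,t\colon\Gamma\to X$ of degree $d$, non-constant on each component. We write $f(x)=t(s^{-1}(x))$. Exchanging $s$ and $t$ gives $f^{-1}$.

The \emph{random walk} of $f$ moves from $x$ to $t(\gamma)$, where $\gamma$ is uniform among the $d$ points of $s^{-1}(x)$, counted with multiplicity. Its Markov operator acts on functions and on measures by
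\[P\varphi=d^{-1}s_*t^*\varphi,\qquad \nu P=d^{-1}t_*s^*\nu.\]
A probability measure $\nu$ is \emph{stationary} if $\nu P=\nu$, and \emph{invariant} if $s^*\nu=t^*\nu$. Invariant measures are stationary. For a measure which is \emph{diffuse}, that is, without atoms, invariance means that each local branch of $f$ preserves it.

Following \cite{DKW}, call $f$ \emph{weakly modular} if $s^*\nu_1=t^*\nu_2$ for some probability measures $\nu_1,\nu_2$. Call $x$ \emph{periodic} if $x\in f^n(x)$ for some $n\geq1$.

\begin{thm}[Dinh-Kaufmann-Wu \cite{DKW}]\label{thm:dkw}
If $f$ is not weakly modular, there is a stationary measure $\mu$ such that $\nu P^n\to\mu$ for every smooth probability measure $\nu$. If in addition no critical value of $s$ is periodic, then $\delta_xP^n\to\mu$ for every $x\in X$, uniformly and exponentially fast.
\end{thm}

Both hypotheses are restrictive. Matus de la Parra \cite{Matus} showed that the Bullett-Penrose matings are weakly modular, and proved equidistribution for them by using their special structure. For a symmetric correspondence every point is periodic, so the second hypothesis fails as soon as there is ramification. Our first result weakens the first hypothesis and removes the second.

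\begin{thm}\label{thm:main}
Assume that $f$ has no invariant probability measure. Then there are a diffuse stationary measure $\mu$ and a finite set $E$, with $f(E)\subset E$, such that the following holds for every $x\in X$.
\begin{enumerate}
\item The restriction of $\delta_xP^n$ to $X\setminus E$ converges weakly to $(1-\pi(x))\mu$, where $\pi(x)$ is the probability that the walk from $x$ enters $E$. In particular $\delta_xP^n\to\mu$ unless an iterated image of $x$ lies in $E$.
\item Almost surely, the walk $(x_k)$ from $x$ either enters $E$ or satisfies $\frac1n\sum_{k<n}\delta_{x_k}\to\mu$.
\item If $E$ is empty, then $\mu$ is the only stationary measure, and there are $A>0$ and $\tau<1$, independent of $x$, such that
\[|P^n\varphi(x)-\mu(\varphi)|\leq A\tau^n\norm{\varphi}_{\mathrm{Lip}}\]
for all $n$ and all Lipschitz functions $\varphi$.
\end{enumerate}
\end{thm}

For example, take rational maps $R_1,\dots,R_k$, one of which has degree at least $2$, and let $f$ be the union of the graphs of the $R_i$ and of the $R_i^{-1}$. On the graph of $R_i$, the measures $s^*\nu$ and $t^*\nu$ have masses $1$ and $\deg R_i$. So there is no invariant measure, and the theorem applies whatever the critical orbits are.

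The hypothesis of theorem \ref{thm:main} also holds for $f^{-1}$, which gives a second measure $\mu^-$. Let $\Gamma_n\subset X\times X$ be the graph of $f^n$, as a cycle. Remove from it the components equal to the diagonal, and let $\mathrm{Per}_n$ be the intersection of what remains with the diagonal, seen as a measure on $X$. Let $\mathrm{Att}_n\leq\mathrm{Per}_n$ count the attracting fixed points of the local holomorphic branches of $f^n$, once for each branch. Let $\mathrm{Rep}_n$ be the same measure for $f^{-1}$.

\begin{thm}\label{thm:periodic}
Assume that $f$ has no invariant probability measure. Then
\[d^{-n}\mathrm{Att}_n\to\mu,\qquad d^{-n}\mathrm{Rep}_n\to\mu^-,\qquad d^{-n}\mathrm{Per}_n\to\mu+\mu^-.\]
\end{thm}

Equidistribution of periodic points was proved for the matings in \cite{Matus}, and for modular correspondences in \cite{DinhModular}. When $f$ is not weakly modular, Luo \cite{Luo} proved that the currents $d^{-n}[\Gamma_n]$ converge, which does not by itself control their intersection with the diagonal.

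Our last result needs no hypothesis. It says that $f$ is stiff, in the sense of Furstenberg, up to finitely many measures.

\begin{thm}\label{thm:stiff}
Let $f$ be any correspondence of bidegree $(d,d)$. Only finitely many ergodic stationary measures are not invariant, and at most one of these is diffuse. If such a diffuse measure $\mu$ exists, then $\frac1n\sum_{k<n}\nu P^k\to\mu$ for every probability measure $\nu$ of finite energy.
\end{thm}

\begin{rem}
We do not classify the correspondences which have an invariant measure. They include the Hecke correspondences, to which theorems \ref{thm:main} and \ref{thm:periodic} do not apply.
\end{rem}

\subsection{Outline of proof}
We use the scheme of Deroin-Kleptsyn \cite{DK}, as adapted to singular foliations by Lequen \cite{Lequen}. There, one shows that a typical path contracts a small transversal, with sizes measured relative to the distance to the singular set. The path can then be copied from every nearby point, and this turns statements about almost every point into statements about every point.

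In \cite{Lequen}, the passages near the singularities are controlled by Nguy\^en's theorem \cite{Nguyen} that the logarithm of the distance to the singular set is integrable. We have no such estimate, and we replace it by a bound on energies. The steps are as follows.
\begin{itemize}
\item \emph{Infinitesimal contraction.} In the absence of an invariant measure, derivatives along the walk decay exponentially on average. The argument is a variant of the spectral estimate of \cite{DKW}.
\item \emph{Contraction.} From every starting point, almost every path which does not land exactly on a critical value contracts a disc. This is the main step.
\item \emph{Similarity.} We copy these paths to nearby points and obtain theorem \ref{thm:main}. Closing them up gives theorem \ref{thm:periodic}, by a counting argument in the manner of Lyubich \cite{Lyubich}.
\end{itemize}

For theorem \ref{thm:stiff} there is no contraction to use. We copy paths backwards instead, and we only need that they spend a small proportion of their time near the critical values. This gives a weak form of Ledrappier's principle \cite{Ledrappier} that positive entropy forces positive dimension. Uniqueness then follows from an energy argument, in the spirit of \cite{FS}.

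\subsection{Organisation of the proof}
Section \ref{s:background} fixes the notation, and section \ref{s:geometry} contains the local estimates. The three steps above occupy sections \ref{s:infinitesimal}, \ref{s:contraction} and \ref{s:similarity}. Theorems \ref{thm:periodic} and \ref{thm:stiff} are proved in sections \ref{s:periodic} and \ref{s:stiff}.

\section{Background}\label{s:background}

\subsection{Notations}
We fix hermitian metrics on $X$ and $\Gamma$ for which all distances are at most $1/e$; different components of $\Gamma$ are at distance $1/e$. We write $\omega$ for the normalised area measure of $X$, and
\[D(x,y):=-\log\dist(x,y)\geq1.\]
Let $R\subset\Gamma$ be a non-empty finite set containing the ramification points of $s$ and $t$. Our singular set is $C:=s(R)\cup t(R)$, and we put
\[\rho(x):=\dist(x,C),\qquad H(x):=-\log\rho(x)\geq 1.\]
Constants implied by $\lesssim$ depend only on these data. For $\psi$ continuous on $\Gamma$, the function $s_*\psi$ is the sum of $\psi$ over the fibres of $s$, with multiplicities. It is continuous, and $s^*$ is defined on measures by duality. In particular $s^*$ and $t^*$ are weakly continuous.

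\subsection{The random walk}
A \emph{path} is a sequence $(\gamma_k)_{k\geq1}$ in $\Gamma$ with $t(\gamma_k)=s(\gamma_{k+1})$. Its points are $x_0=s(\gamma_1)$ and $x_k=t(\gamma_k)$. We write $\Prob_x$ for the law of the walk from $x$, and $\Esp_x$ for the expectation.

If $x_0,\dots,x_{k-1}\notin C$, the first $k$ steps have probability $d^{-k}$. Composing the germs of $t\circ s^{-1}$ at $\gamma_1,\dots,\gamma_k$ then gives a germ $g_k$ at $x_0$, and we put $J_k:=|g_k'(x_0)|$. We call $x$ \emph{regular} if no path from $x$ meets $C$. All but countably many points are regular.

A stationary measure $\mu$ is \emph{ergodic} if it is extremal among stationary probability measures. The associated two-sided stationary process $(\gamma_k)_{k\in\mathbb Z}$ is then ergodic. Also, by the ergodic theorem, $\frac1n\sum_{k<n}\nu P^k\to\mu$ for every probability measure $\nu$ absolutely continuous with respect to $\mu$.

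\subsection{Energy}
Let $\W$ be the space of continuous functions on $X$ with $\dd\varphi\in L^2$. The $L^2$ norm of $1$-forms is conformally invariant, so $\norm{s^*\alpha}^2=\norm{t^*\alpha}^2=d\norm{\alpha}^2$. The adjoint of $s^*$ is the sum over fibres $s_*$. Hence $P=d^{-1}s_*t^*$ has norm at most $1$ on $L^2$ forms. Since points are removable for $\W$, the operator $P$ preserves $\W$ and commutes with $\dd$.

For a probability measure $\nu$, let
\[\norm{\nu}_*:=\sup\{|\nu(\varphi)-\omega(\varphi)| : \varphi\in\W,\ \norm{\dd\varphi}\leq1\}.\]
We say that $\nu$ has \emph{finite energy} if $\norm\nu_*<\infty$. Such a measure is diffuse. The logarithmic singularity of the Green function gives the standard bound
\begin{equation}\label{eq:energy}
\norm{\nu}_*^2\lesssim\iint D(x,y)\,\dd\nu(x)\,\dd\nu(y).
\end{equation}
In particular, the normalised area of a ball of radius $e^{-L}$, with $L\geq1$, satisfies $\norm\nu_*\lesssim\sqrt L$.

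\section{Geometry of the correspondence}\label{s:geometry}

\subsection{Branches along a path}

\begin{lem}\label{lem:branch}
There are $c>0$ and $A\geq1$ with the following property. Let $x\notin C$ and let $g$ be a germ of $t\circ s^{-1}$ at $x$. Then $g$ extends univalently to $B(x,c\rho(x))$, and for $y$ in this ball
\[|g'(x)|\leq\frac{A}{\rho(x)},\qquad\left|\log\frac{|g'(y)|}{|g'(x)|}\right|\leq A\frac{\dist(x,y)}{\rho(x)}.\]
\end{lem}

\begin{proof}
For germs at points of $\Gamma$ outside a neighbourhood of $R$, this follows from compactness. Near a point of $R$, choose coordinates in which $s(z)=z^k$ and $t(z)=z^lu(z)$, with $u(0)\neq0$. Then $g'(\zeta)=\zeta^{l/k-1}v(\zeta^{1/k})$, with $v$ holomorphic and $v(0)\neq0$, and the coordinate $\zeta$ of $x$ satisfies $|\zeta|\gtrsim\rho(x)$. Both $g'$ and $g''/g'$ are therefore $O(1/|\zeta|)$. On a disc of radius a small multiple of $|\zeta|$, the derivative is close to a non-zero constant, so $g$ is univalent there.
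\end{proof}

\begin{lem}[Distortion]\label{lem:distortion}
There is $c_0\in(0,1/4)$ with the following property. Suppose that a path avoids $C$ and that
\[\sum_{k\geq0}\frac{rJ_k}{\rho(x_k)}\leq c_0.\]
Then each $g_k$ extends univalently to $B(x_0,r)$ and maps it into $B(x_k,2rJ_k)$, which is disjoint from $C$.
\end{lem}

\begin{proof}
Take $c_0$ with $2c_0<c$ and $2Ac_0\leq\log2$. Suppose that $g_0,\dots,g_k$ are univalent on the ball, with $|g_j'|\leq2J_j$. Then $g_j$ maps the ball into $B(x_j,2rJ_j)\subset B(x_j,c\rho(x_j))$ for $j\leq k$. By lemma \ref{lem:branch}, $g_{k+1}$ is univalent on the ball and
\[\log\frac{|g_{k+1}'|}{J_{k+1}}\leq A\sum_{j\leq k}\frac{2rJ_j}{\rho(x_j)}\leq\log 2.\qedhere\]
\end{proof}

Suppose that all the $g_k$ along a path from $x$ extend to a disc $B\ni x$, with images disjoint from $C$. For $y\in B$, the points $g_k(y)$ form a path from $y$, which we call the \emph{companion} of the given one. Two sheets of $s$ over $B$ which agree at one point agree everywhere. So distinct initial segments have distinct companions, and all segments of length $k$ involved have probability $d^{-k}$. Therefore \emph{passing to companions preserves the probability of sets of such paths}. The same holds for finite paths.

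\subsection{Following a path through the singular set}
The next lemma is cruder, but it remains valid on $C$.

\begin{lem}\label{lem:pairing}
There is $a>0$ with the following property. For $x,y\in X$, one can list $s^{-1}(x)=(\gamma_1,\dots,\gamma_d)$ and $s^{-1}(y)=(\gamma_1',\dots,\gamma_d')$ with multiplicities, in a Borel way, so that both $D(\gamma_i,\gamma_i')$ and $D(t(\gamma_i),t(\gamma_i'))$ are at least
\[\max\{D(x,y)/d,\ D(x,y)-H(x)\}-a.\]
The same holds with $s$ and $t$ exchanged.
\end{lem}

\begin{proof}
If $\dist(x,y)$ is bounded below, any lists will do for $a$ large. Otherwise $x$ and $y$ lie in one of finitely many coordinate discs over which $s$ is a disjoint union of maps $z\mapsto z^k$, with $k\leq d$, the centre being in $C$ if some $k$ exceeds $1$.

Let $\zeta,\zeta'$ be the coordinates of $x,y$. Choose $k$-th roots $z,z'$ of them whose arguments differ by at most $\pi/k$. Factorising $z^k-z'^k$ gives
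\[|\zeta-\zeta'|\gtrsim|z-z'|\max(|z|,|z'|)^{k-1}.\]
Hence $|z-z'|\lesssim|\zeta-\zeta'|^{1/k}$ and $|z-z'|\lesssim|\zeta-\zeta'|/\rho(x)$. We pair $\xi z$ with $\xi z'$ for each $k$-th root of unity $\xi$, and use that $t$ is Lipschitz.
\end{proof}

Let $U$ be a neighbourhood of $C$, and put $b:=a+\sup_{X\setminus U}H$. Follow a path $(\gamma_k)$ of length $n$ by a path $(\gamma_k')$ from $y_0$, using this pairing at each step. If at most $N$ of the points $x_k$ lie in $U$, then by induction
\begin{equation}\label{eq:follow}
D(x_k,y_k),\ D(\gamma_k,\gamma_k')\ \geq\ d^{-N}D(x_0,y_0)-bn\qquad(1\leq k\leq n).
\end{equation}

\section{Infinitesimal contraction}\label{s:infinitesimal}

\begin{assumption}
Until the end of section \ref{s:periodic}, $f$ has no invariant probability measure.
\end{assumption}

\subsection{Two spectral gaps}
For $w\in L^2(X)$, let $Qw(x):=\Esp_x[J_1w(x_1)]$. By the chain rule,
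\[Q^kw(x)=\Esp_x[J_kw(x_k)]\]
for regular $x$, and $|P\alpha|\leq Q|\alpha|$ for every $1$-form $\alpha$. Let $P_0$ be the operator of the walk killed on $C$, acting on $\ell^2(X\setminus C)$ with the counting measure.

\begin{prop}\label{prop:gap}
There is $\lambda\in(0,1)$ such that $\norm{Q^n}\lesssim\lambda^n$ and $\norm{P_0^n}\lesssim\lambda^n$.
\end{prop}

\begin{proof}
Both operators have the form $V=d^{-1}S^*T$, where $S$ and $T$ are $\sqrt d$ times isometries. For $Q$, take $Sw=(w\circ s)|s'|$ and $Tw=(w\circ t)|t'|$ in $L^2(\Gamma)$. For $P_0$, extend $w$ by zero to $C$ and take $Sw=w\circ s$ and $Tw=w\circ t$ in $\ell^2(\Gamma)$.

In both cases a unit vector $w$ defines a probability measure $|w|^2$ on $X$, and
\[s^*|w|^2=|Sw|^2,\qquad t^*|w|^2=|Tw|^2.\]
Suppose that $V$ has spectral radius $1$. A boundary point of the spectrum is an approximate eigenvalue. So there are $\xi\in\mathbb C$ with $|\xi|=1$ and unit vectors $w_n$ with $Vw_n-\xi w_n\to0$. Then
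\[\norm{Tw_n-\xi Sw_n}^2=2d-2d\,\mathrm{Re}\langle Vw_n,\xi w_n\rangle\to0.\]
By Cauchy-Schwarz, $s^*|w_n|^2-t^*|w_n|^2$ tends to zero in total variation. Any weak limit of the $|w_n|^2$ is thus invariant, which is excluded.
\end{proof}

\subsection{The stationary measure}

\begin{lem}\label{lem:mu}
There is a stationary measure $\mu$ of finite energy such that, for every probability measure $\nu$, every $\varphi\in\W$ and every $h>0$,
\begin{align}
|\nu P^n(\varphi)-\mu(\varphi)|&\lesssim(1+\norm\nu_*)\lambda^n\norm{\dd\varphi},\label{eq:mix}\\
\nu P^n\{H\geq h\}&\lesssim(1+\norm\nu_*\lambda^n)h^{-1/2}.\label{eq:tail}
\end{align}
\end{lem}

\begin{proof}
Proposition \ref{prop:gap} gives $\norm{\dd P^n\varphi}\lesssim\lambda^n\norm{\dd\varphi}$. The measure $\omega P$ has a density in $L^p$ for some $p>1$, so it has finite energy. Therefore
\[|\omega P^{n+1}(\varphi)-\omega P^n(\varphi)|=|(\omega P-\omega)(P^n\varphi)|\lesssim\lambda^n\norm{\dd\varphi}.\]
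So $\omega P^n$ converges to a stationary measure $\mu$ of finite energy. Writing $\nu P^n(\varphi)-\mu(\varphi)=(\nu-\mu)(P^n\varphi)$ gives \eqref{eq:mix}.

For \eqref{eq:tail} we may assume $h\geq1$. Let $\psi:=\min\{1,\max\{0,2H/h-1\}\}$. This function is in $\W$ and equals $1$ on $\{H\geq h\}$. It satisfies $\norm{\dd\psi}\lesssim h^{-1/2}$ and $\omega(\psi)\lesssim e^{-h}$, hence $\mu(\psi)\lesssim h^{-1/2}$. It remains to apply \eqref{eq:mix} to $\psi$.
\end{proof}

\subsection{The exceptional set}
From a given point, the walk is a Markov chain on a countable set. Let $E$ be the set of recurrent points, those to which the walk returns almost surely. It satisfies $f(E)\subset E$.

\begin{lem}\label{lem:E}
The set $E$ is finite and contains no regular point. From any starting point, almost surely, the walk either enters $E$ or visits $C$ only finitely many times.
\end{lem}

\begin{proof}
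If $x$ is regular, the expected number of visits to $x$ is $\sum_k\langle P_0^k1_x,1_x\rangle<\infty$, so $x\notin E$. Thus every recurrent class meets $C$, and the walk from a point of $E$ meets $C$ almost surely.

Let $\beta(x)$ be the probability that the walk from $x$ meets $C$. On $X\setminus C$ we have $\beta=\sum_kP_0^ku$, where $u(x)=\Prob_x(x_1\in C)$ has finite support. So $\beta\in\ell^2(X\setminus C)$. As $\beta=1$ on $E$, the set $E$ is finite. Finally, each point of $C\setminus E$ is transient.
\end{proof}

We keep the notation $\beta(x)$, with $\beta=1$ on $C$.

\section{Contraction}\label{s:contraction}

Put $\theta:=\sqrt\lambda$.

\begin{defn}
A path from $x$ is \emph{$r$-contracting} if, for every $k\geq0$, the germ $g_k$ extends univalently to $B(x,r)$, with an image which is disjoint from $C$ and has diameter at most $\theta^k$.
\end{defn}

\begin{prop}\label{prop:contraction}
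For every $x\in X$ and $\eps>0$, there is $r>0$ such that a path from $x$ is $r$-contracting with probability at least $1-\beta(x)-\eps$.
\end{prop}

Proposition \ref{prop:gap} is an $L^2$ estimate and says nothing about a given point $x$. We therefore start the walk at a random point very close to $x$, and come back to $x$ by taking companions.

\begin{proof}
We may assume that $x\notin C$. Let $n$ be a large integer, and put $L:=n^4$ and $r:=e^{-L}$. Let $\nu$ be the normalised area of $B(x,r)$, so that $\norm\nu_*\lesssim n^2$. Consider the walk $(y_k)$ with initial law $\nu$. It avoids $C$ almost surely, and $J_k$ now denotes the derivative along it. We claim that, for $n$ large, the inequality
\begin{equation}\label{eq:sum}
\sum_{k\geq0}\theta^{-k}\frac{2rJ_k}{\rho(y_k)}\leq c_0
\end{equation}
holds with probability at least $1-\beta(x)-\eps$.

The claim implies the proposition. Indeed, it holds with at least that probability for the walk from some point $y\in B(x,r)$. By lemma \ref{lem:distortion}, along the paths in question, $g_k$ is univalent on $B(y,2r)\supset B(x,r)$. Its image avoids $C$ and has diameter at most $8rJ_k\leq4c_0\theta^k\leq\theta^k$. The companions from $x$ of these paths are $r$-contracting.

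To prove the claim, we split time into three ranges.

\emph{Intermediate times.} Let $h_k:=\frac{1-\lambda}{4}L(\lambda^k+1/n)$, so that $\sum_{k<n}h_k\leq L/2$. By \eqref{eq:tail},
\[\Prob(H(y_k)\geq h_k)\lesssim(1+n^2\lambda^k)h_k^{-1/2}\lesssim n^{-3/2}+\lambda^{k/2}.\]
We can therefore fix $k_0$, independent of $n$, such that for $n$ large
\begin{equation}\label{eq:middle}
H(y_k)<h_k\quad\text{for }k_0\leq k<n
\end{equation}
with probability at least $1-\eps/2$.

\emph{Early times.} The paths of length $k_0$ from $x$ which avoid $C$ are finite in number, and their total probability is at least $1-\beta(x)$. For $n$ large, they have companions from every point of $B(x,r)$. So there is $M$, independent of $n$, such that
\begin{equation}\label{eq:early}
H(y_k)\leq M\quad\text{for }k<k_0
\end{equation}
with probability at least $1-\beta(x)$.

When \eqref{eq:middle} and \eqref{eq:early} both hold, lemma \ref{lem:branch} gives, for $k<n$,
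\[\log\frac{J_k}{\rho(y_k)}\leq\sum_{j\leq k}\bigl(H(y_j)+\log A\bigr)\leq k_0M+\frac L2+n\log A.\]
The terms $k<n$ in \eqref{eq:sum} then have a sum at most $\exp(-n^4/2+O(n))$, which tends to zero.

\emph{Late times.} The function $w:=1/(\rho H)$ is in $L^2(X)$. The ball $B(x,r)$ has area comparable to $r^2$, so by Cauchy-Schwarz and proposition \ref{prop:gap},
\[\Esp[rJ_kw(y_k)]=r\int Q^kw\,\dd\nu\lesssim\norm{Q^kw}_{L^2}\lesssim\lambda^k.\]
This bound is independent of $r$. For $k\geq n$, estimate \eqref{eq:tail} gives $\Prob(H(y_k)\geq k^4)\lesssim k^{-2}$. So, outside an event of probability $O(1/n)$, the terms $k\geq n$ in \eqref{eq:sum} have a sum at most
\[2\sum_{k\geq n}\theta^{-k}k^4\,rJ_kw(y_k).\]
The expectation of this quantity is $\lesssim\sum_{k\geq n}k^4\theta^k$, which tends to zero. Markov's inequality completes the proof of the claim.
\end{proof}

\section{Similarity and proof of theorem \ref{thm:main}}\label{s:similarity}

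\subsection{Distribution of the images}
Let $\varphi$ be smooth, let $x\in X$ and $\eps>0$, and take $r$ from proposition \ref{prop:contraction}. For $y\in B(x,r)$, an $r$-contracting path from $x$ and its companion from $y$ are within $\theta^n$ of each other at time $n$. Hence
\[|P^n\varphi(x)-P^n\varphi(y)|\leq2(\beta(x)+\eps)\norm\varphi_\infty+\theta^n\norm{\varphi}_{\mathrm{Lip}}.\]
Average over $y\in B(x,r)$, apply \eqref{eq:mix}, and let $n\to\infty$ and then $\eps\to0$. We get
\begin{equation}\label{eq:beta}
\limsup_{n\to\infty}|P^n\varphi(x)-\mu(\varphi)|\leq2\beta(x)\norm\varphi_\infty\qquad\text{for every }x\in X.
\end{equation}

We now remove the term $\beta(x)$. Fix $x$ and $k$, and put
\[\eta_k:=\Esp_x[\beta(x_k);\,x_k\notin E],\qquad\eta_k':=\pi(x)-\Prob_x(x_k\in E).\]
The first quantity is the probability that $x_k\notin E$ and that the walk meets $C$ at some time $\geq k$. It tends to zero by lemma \ref{lem:E}. The second tends to zero since $f(E)\subset E$.

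For $n\geq k$, the expectations $\Esp_x[\varphi(x_n);\,x_n\notin E]$ and $\Esp_x[P^{n-k}\varphi(x_k);\,x_k\notin E]$ differ by at most $\eta_k'\norm\varphi_\infty$. Applying \eqref{eq:beta} at the finitely many possible values of $x_k$ gives
\[\limsup_{n\to\infty}\bigl|\Esp_x[\varphi(x_n);\,x_n\notin E]-(1-\pi(x))\mu(\varphi)\bigr|\leq2(\eta_k+\eta_k')\norm\varphi_\infty.\]
Letting $k\to\infty$ proves assertion (1).

Integrating (1) shows that the restriction of any stationary measure to $X\setminus E$ is a multiple of $\mu$. In particular $\mu$ is ergodic, and it is the only stationary measure if $E$ is empty.

\subsection{Distribution of a single path}
Let $q(x)$ be the probability that the walk from $x$ enters $E$ or equidistributes towards $\mu$. Then $Pq=q$. Fix $\eps>0$, and let $O$ be the interior of $\{q\geq1-\eps\}$.

For $\mu$-almost every $x$, the point $x$ is regular and almost every path from $x$ equidistributes. Companions of $r$-contracting paths have the same distribution as these paths, so proposition \ref{prop:contraction} shows that $x\in O$. Thus $\mu(O)=1$. Since $O$ is open, assertion (1) gives, for every $x\in X$,
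\[q(x)=\Esp_x[q(x_n)]\geq\Prob_x(x_n\in E)+(1-\eps)\Prob_x(x_n\in O\setminus E)\to\pi(x)+(1-\eps)(1-\pi(x)).\]
So $q=1$, which is assertion (2).

\subsection{Speed of convergence}
Assume that $E$ is empty, and choose $\eps>0$ with $d^\eps\lambda<1$. As $\mu$ is diffuse, there is a continuous function $\chi\colon X\to[0,1]$, equal to $1$ on a neighbourhood $U$ of $C$, with $\mu(\chi)<\eps/2$. Since $\mu$ is the only stationary measure, the Ces\`aro averages of $P^k\chi$ converge uniformly to $\mu(\chi)$. So there is $m$ with $\sum_{k<m}P^k\chi\leq\eps m/2$ on $X$.

The sums of $\chi(x_k)$ over consecutive blocks of length $m$ lie in $[0,m]$, and have conditional expectation at most $\eps m/2$. By Azuma's inequality there is $c_1>0$ such that, uniformly in $x$,
\[\Prob_x(\text{more than $\eps n$ of the points $x_0,\dots,x_n$ lie in }U)=O(e^{-c_1n}).\]

Put $L:=(b+1)nd^{\eps n}$, with $b$ as in \eqref{eq:follow}, and let $\nu$ be the normalised area of $B(x,e^{-L})$. Couple the walk $(x_k)$ from $x$ with the walk $(y_k)$ of initial law $\nu$, by choosing at each step one of the $d$ pairs of lemma \ref{lem:pairing} uniformly. Outside the event above, \eqref{eq:follow} gives $\dist(x_n,y_n)\leq e^{-n}$. With \eqref{eq:mix}, we obtain
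\[|P^n\varphi(x)-\mu(\varphi)|=O\bigl(e^{-c_1n}+e^{-n}+\sqrt L\,\lambda^n\bigr)\norm\varphi_{\mathrm{Lip}},\]
uniformly in $x$. By the choice of $\eps$, this is assertion (3). \qed

\section{Periodic points}\label{s:periodic}

We first count all periodic points, and then construct enough attracting and repelling ones to exhaust the count.

\begin{lem}\label{lem:count}
The mass of $\mathrm{Per}_n$ is $(2+o(1))d^n$.
\end{lem}

\begin{proof}
Let $\Delta$ be the diagonal. By the Lefschetz formula, $\Gamma_n\cdot\Delta=2d^n-d^n\,\mathrm{tr}(P^n|H^1(X,\mathbb C))$. The operator $P$ preserves harmonic $1$-forms, and $|P^n\alpha|\leq Q^n|\alpha|$, so this trace is $O(\lambda^n)$. For any regular $x$, the multiplicity of $\Delta$ in $\Gamma_n$ is at most $d^n\langle P_0^n1_x,1_x\rangle\lesssim d^n\lambda^n$. Removing these components thus changes the intersection number by $o(d^n)$.
\end{proof}

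\begin{lem}\label{lem:attracting}
For every continuous $\varphi\geq0$, we have $\liminf d^{-n}\mathrm{Att}_n(\varphi)\geq\mu(\varphi)$.
\end{lem}

\begin{proof}
Let $G_r(x)$ be the probability that a path from $x$ is $r$-contracting. By proposition \ref{prop:contraction}, $G_r(x)$ increases to $1$ as $r$ decreases to $0$, for every regular $x$. Given $\eps>0$, choose $r$ so small that $\mu(G_r)\geq1-\eps$ and that $\varphi$ oscillates by at most $\eps$ on sets of diameter $r$.

Take finitely many disjoint open sets $V_j$, of diameter less than $r/2$ and of positive measure, with $\sum_j\mu(V_j)=1$. In each $V_j$ choose a regular point $z_j$ at which $G_r$ is at least its $\mu$-average over $V_j$.

Let $V$ be open and relatively compact in $V_j$. The event that a path from $z_j$ is $r$-contracting can be approximated in probability by events depending on finitely many steps. All iterated images of $z_j$ are regular, so none lies in $E$. The Markov property and theorem \ref{thm:main} then give
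\[\liminf_{n\to\infty}\Prob_{z_j}(\text{the path is $r$-contracting and }x_n\in V)\geq G_r(z_j)\mu(V).\]

For $n$ large and for a path in this event, $g_n$ maps the disc $B(z_j,r)$ into a compact subset of $V_j\subset B(z_j,r/2)$. By the Schwarz lemma, $g_n$ has an attracting fixed point in $V_j$. Each initial segment of length $n$ has probability $d^{-n}$ and gives one sheet of $\Gamma_n$ over the disc. Letting $V$ increase to $V_j$, we find
\[\liminf d^{-n}\mathrm{Att}_n(V_j)\geq G_r(z_j)\mu(V_j).\]
Summing over $j$ gives $\liminf d^{-n}\mathrm{Att}_n(\varphi)\geq\mu(\varphi)-\eps\norm\varphi_\infty-\eps$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:periodic}]
A local branch of $\Gamma_n$ at a point of $\Delta$ cannot be attracting for both $f$ and $f^{-1}$. Hence $\mathrm{Att}_n+\mathrm{Rep}_n\leq\mathrm{Per}_n$. By lemma \ref{lem:attracting}, applied to $f$ and to $f^{-1}$, all weak limits of $d^{-n}\mathrm{Att}_n$ and of $d^{-n}\mathrm{Rep}_n$ dominate $\mu$ and $\mu^-$ respectively. By lemma \ref{lem:count} the total mass in the limit is $2$, so all these inequalities are equalities.
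\end{proof}

\section{Stationary measures of an arbitrary correspondence}\label{s:stiff}

We now drop the assumption on $f$. When $d=1$ every stationary measure is invariant, so we take $d\geq2$.

\subsection{Non-invariant measures are not too concentrated}

\begin{prop}\label{prop:nonpolar}
Let $\mu$ be an ergodic stationary measure which is diffuse and not invariant. Then some probability measure of finite energy is absolutely continuous with respect to $\mu$.
\end{prop}

\begin{proof}
Let $m:=d^{-1}s^*\mu$, which is the law of one step of the stationary walk. It satisfies $t_*m=\mu$ and differs from $m':=d^{-1}t^*\mu$.

\emph{A function which detects non-invariance.} Take $\psi$ continuous on $\Gamma$ with $m(\psi)>m'(\psi)$, and put $\psi_0:=\psi-d^{-1}t^*t_*\psi$. Then $t_*\psi_0=0$ and $m(\psi_0)=m(\psi)-m'(\psi)>0$. Rescale so that $|\psi_0|\leq1$, and let $F:=u\psi_0-u^2$ with $u>0$ small. Since $e^v\leq1+v+v^2$ for $|v|\leq1$, we have
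\[t_*(e^F)\leq d,\qquad3\kappa:=m(F)>0.\]
Iterating the first inequality shows that, for every $y\in X$,
\begin{equation}\label{eq:few}
\#\Bigl\{\text{paths }(\gamma_1',\dots,\gamma_n')\text{ ending at }y:\ \sum_kF(\gamma_k')\geq\kappa n\Bigr\}\leq d^ne^{-\kappa n}.
\end{equation}

\emph{Good paths.} Define $\eps>0$ by $d^{5\eps}=e^\kappa$. As $\mu$ is diffuse, there is an open neighbourhood $U$ of $C$ with $\mu(U)<\eps$. Call a path of length $n$ \emph{good} if $\sum_kF(\gamma_k)\geq2\kappa n$ and at most $\eps n$ of its points lie in $U$. Choose $\eta>0$ such that:
\begin{itemize}
\item $F$ varies by at most $\kappa$ between points at distance at most $\eta$;
\item for $x\notin U$, distinct points of $s^{-1}(x)$ are more than $2\eta$ apart.
\end{itemize}
Put $L_n:=d^{2\eps n}$. We claim that for $n$ large and for every $y\in X$, the walk with initial law $\mu$ satisfies
\begin{equation}\label{eq:good}
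\Prob\bigl((\gamma_1,\dots,\gamma_n)\text{ is good and }x_n\in B(y,e^{-L_n})\bigr)\leq L_n^{-2}.
\end{equation}

Consider a path in this event, and follow it backwards from $y$, using lemma \ref{lem:pairing} with $s$ and $t$ exchanged. By \eqref{eq:follow}, we obtain a path $(\gamma_k')$ ending at $y$ with $D(\gamma_k,\gamma_k')\geq d^{\eps n}-bn$. For $n$ large it is therefore $\eta$-close to $(\gamma_k)$, and it is one of the paths counted in \eqref{eq:few}.

Now fix such a path $(\gamma_k')$ and a regular point $x_0$, and count the good paths from $x_0$ which are $\eta$-close to it. At a point outside $U$ there is at most one possible next step, and at a point of $U$ there are at most $d$. So there are at most $d^{\eps n}$ such paths, each of probability $d^{-n}$. As $\mu$-almost every $x_0$ is regular, the probability in \eqref{eq:good} is at most
\[d^ne^{-\kappa n}\cdot d^{\eps n}\cdot d^{-n}=d^{-4\eps n}=L_n^{-2}.\]

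\emph{Conclusion.} Consider the two-sided stationary walk. By Birkhoff's theorem, almost surely the segment $(\gamma_{-n+1},\dots,\gamma_0)$ is good for all large $n$. Choose $n_0$ large enough for \eqref{eq:good} to hold from $n_0$ on, and such that with positive probability the segment is good for all $n\geq n_0$. Let $\nu$ be the law of $x_0$ conditioned on this event.

Then $\nu$ is absolutely continuous with respect to $\mu$. Since $L_{n+1}/L_n$ is constant, \eqref{eq:good} gives $\nu(B(y,e^{-L}))=O(L^{-2})$, uniformly in $y\in X$ and $L\geq1$. So $\int D(x,y)\,\dd\nu(x)$ is bounded in $y$, and $\nu$ has finite energy by \eqref{eq:energy}.
\end{proof}

\subsection{Proof of theorem \ref{thm:stiff}}
Let $\mu$ be ergodic, diffuse and not invariant, and let $\nu_0$ be given by proposition \ref{prop:nonpolar}. Then $\frac1n\sum_{k<n}\nu_0P^k\to\mu$.

Let $\nu$ be any probability measure of finite energy. By the Riesz representation theorem there is a real $L^2$ form $\alpha$ with $(\nu_0-\nu)(\varphi)=\langle\dd\varphi,\alpha\rangle$ for $\varphi\in\W$. Therefore
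\[(\nu_0-\nu)P^k(\varphi)=\langle\dd\varphi,P^{*k}\alpha\rangle.\]
By von Neumann's ergodic theorem for the contraction $P^*$, the Ces\`aro averages of $P^{*k}\alpha$ converge to a form $\alpha_\infty$ fixed by $P^*$. It satisfies
\[\norm{t^*\alpha_\infty-s^*\alpha_\infty}^2=2d\norm{\alpha_\infty}^2-2d\langle P\alpha_\infty,\alpha_\infty\rangle=0.\]
It follows that $\frac1n\sum_{k<n}\nu P^k$ converges to a probability measure $\mu'$, and that $\sigma:=\mu-\mu'$ satisfies $\sigma(\varphi)=\langle\dd\varphi,\alpha_\infty\rangle$ on $\W$. For $\psi$ smooth on $\Gamma$ we have $s_*\psi,\,t_*\psi\in\W$, and
\[s^*\sigma(\psi)=\langle s_*\dd\psi,\alpha_\infty\rangle=\langle\dd\psi,s^*\alpha_\infty\rangle=\langle\dd\psi,t^*\alpha_\infty\rangle=t^*\sigma(\psi).\]

Pull-back preserves mutual singularity, so the positive part of $\sigma$ satisfies $s^*\sigma_+=t^*\sigma_+$. In particular $\sigma_+P=\sigma_+$. Since $\sigma_+\leq\mu$ and $\mu$ is ergodic, $\sigma_+$ is a multiple of $\mu$. As $\mu$ is not invariant, $\sigma_+=0$. As $\sigma$ has total mass zero, $\mu'=\mu$. This proves the last assertion of the theorem. Taking $\nu=\omega$ shows that $\mu$ is unique.

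It remains to treat an ergodic stationary measure $\mu$ with an atom. Suppose that $\mu(C)=0$, and let $Z$ be the finite set of atoms of maximal mass. The mass of a point $y\in Z$ is the average of the masses of the $d$ points $s(\gamma)$, $\gamma\in t^{-1}(y)$. So these points lie in $Z$, that is, $t^{-1}(Z)\subset s^{-1}(Z)$. Both sets have $d\cdot\#Z$ elements, so they are equal.

The uniform measure on $Z$ is therefore invariant, and it equals $\mu$ by ergodicity. Thus a non-invariant ergodic measure with an atom must charge $C$. Distinct ergodic measures are mutually singular, so there are at most $\#C$ of these. \qed

\end{document}
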